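\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.8in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Vip}{\overline{\varsigma}}
\newcommand{\vip}{\underline{\varsigma}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A Short Proof of the Moment, Intermittency and Growth Index Bounds
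for the Nonlinear Fractional Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We give a short proof of the theorems of Chen and Dalang on the nonlinear
fractional stochastic heat equation with measure-valued initial data:
existence, uniqueness and moments, weak intermittency, and bounds on the growth
indices of exponential type. The upper bounds come from isolating the longest
step in an iterated convolution. The lower bounds come from comparison with one
explicit function. The resulting constants improve on the original ones. For
the second moment of the linear equation, with jumps in both directions and
localized nonnegative data, the bounds match, so that the two growth indices
coincide.

\vspace{2ex}
\textbf{MSC 2010 subject classifications:} Primary 60H15. Secondary 60G52, 35R60.

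\vspace{2ex}
\textbf{Keywords:} fractional stochastic heat equation, measure-valued initial
data, intermittency, growth indices, one big jump, subsolutions.
\vspace{3ex}
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{E:SPDE}
\begin{cases}
\left(\dfrac{\partial}{\partial t}-{}_xD^a_\delta\right)u(t,x)
=\rho(u(t,x))\,\dot W(t,x), & t\in\R_+^*:=\;]0,\infty[\,,\ x\in\R,\\
u(0,\cdot)=\mu.
\end{cases}
\end{equation}
Here ${}_xD^a_\delta$ is the fractional derivative of order $a\in\;]1,2]$ and
skewness $|\delta|\le 2-a$, $\dot W$ is space-time white noise, and $\rho$ is
Lipschitz continuous. The initial condition lies in the class $\calM_a(\R)$ of
signed Borel measures such that
\[
\sup_{x\in\R}\int_\R\frac{|\mu|(\ud y)}{1+|x-y|^{1+a}}<\infty .
\]

The growth of the solution is measured by the Lyapunov exponents
\[
\overline m_p(x):=\limsup_{t\to\infty}\frac1t\log\E|u(t,x)|^p,\qquad
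\underline m_p(x):=\liminf_{t\to\infty}\frac1t\log\E|u(t,x)|^p,
\]
and the spreading of its peaks by the growth indices of exponential type
\begin{align*}
\underline e(p)&:=\sup\Big\{\alpha>0:\ \liminf_{t\to\infty}\frac1t
\sup_{|x|\ge e^{\alpha t}}\log\E|u(t,x)|^p>0\Big\},\\
\overline e(p)&:=\inf\Big\{\alpha>0:\ \limsup_{t\to\infty}\frac1t
\sup_{|x|\ge e^{\alpha t}}\log\E|u(t,x)|^p<0\Big\}.
\end{align*}
We use lower and upper limits so as not to presuppose that the limits exist.
Note that $\underline e(p)\le\overline e(p)$. With $\alpha t$ in place of
$e^{\alpha t}$, one gets the indices of linear type $\underline\lambda(p)$ and
$\overline\lambda(p)$ of Conus and Khoshnevisan \cite{CK}.

For bounded initial data, well-posedness is due to Debbi and Dozzi \cite{DD}.
Foondun and Khoshnevisan \cite{FK} proved weak intermittency when the data are
also bounded away from zero. Chen and Dalang \cite{CD} treated the whole class
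$\calM_a(\R)$ and introduced $\underline e(p)$ and $\overline e(p)$. Their main
results are Theorems 3.1 (existence, uniqueness and moments), 3.4 (weak
intermittency) and 3.6 (growth indices), in the numbering of the arXiv version
of September 2014, to which we always refer. We prove all three. Two hypotheses
that the last of them needs, but leaves implicit, are discussed in Remark
\ref{R:Hyp}.

Parts of these results have been approached in other ways. For $\delta=0$ and
bounded data, Foondun, Liu and Omaba \cite{FLO} obtain exponential growth of
the second moment by localizing each term of a series expansion. Their bound
holds for $|x|\le t^{1/a}$, so it does not reach the growth indices. Shiozawa
and Wang \cite{SW} study these indices for L\'evy noise and bounded data. Their
upper bound uses norms with polynomial weights of degree less than $a$, and
their lower bound follows the convolution estimates of \cite{CD}. For the
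linear equation with $\delta=0$ and constant data, the exact second moment can
be found in \cite{CGS}.

As in \cite{CD,CDheat}, the moments are governed by the space-time convolution
powers of $G^2$, where $G$ is the Green function. We handle these with two
observations.
\begin{itemize}
\item If $n$ steps add up to $(t,x)$, one of them covers at least a fraction
$1/n$ of the distance. We bound that factor pointwise and integrate out the
others. This controls at once the singularity at $t=0$, the growth in $t$ and
the decay in $x$ (Proposition \ref{P:Up}).
\item For $\theta$ below a critical rate and small $\epsilon$, the function
$e^{\theta t}(1+\epsilon|x|)^{-k}$ is a subsolution of the second moment
equation. A lower bound on one time strip therefore persists forever
(Proposition \ref{P:Low}).
\end{itemize}
Each observation takes one paragraph to prove. Together they replace the
Mittag-Leffler asymptotics, the Bessel function estimates and the lower bounds
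on convolutions in \cite{CD}. We also need no estimates on increments or
derivatives of $G$, and we carry out the Picard iteration here instead of
importing it from \cite{CDheat}. The only outside inputs are the Walsh integral
and the classical facts (G1) and (G2) below.

Both observations have relatives elsewhere. The first is a form of the ``one
big jump'' principle for heavy-tailed sums \cite{FKZ}, and for two steps it is
essentially the 3P inequality of \cite{BJ}. The second is in the spirit of the
subsolutions with power tails that Cabr\'e and Roquejoffre \cite{CR} use for
the fractional Fisher--KPP equation. Finding the critical rate from the Laplace
transform of $\int_\R G^2(t,x)\,\ud x$ goes back to \cite{FK}.

Section \ref{S:Pre} fixes the notation and Section \ref{S:Main} states the
results. Existence, uniqueness and the moment bounds are proved in Section
\ref{S:Ex}, and the long-time results in Section \ref{S:Long}.

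\section{Preliminaries and notation}\label{S:Pre}

The Green function of \eqref{E:SPDE} is
\[
G(t,x):=\frac1{2\pi}\int_\R\ud\xi\,
\exp\left\{i\xi x-t|\xi|^ae^{-i\pi\delta\,\mathrm{sgn}(\xi)/2}\right\},
\qquad t>0,
\]
and $G(t,x):=0$ for $t\le0$. Put $a^*:=a/(a-1)$. We write $*$ for convolution
in space and $\star$ for convolution on $\R_+^*\times\R$. The following
properties of stable densities are classical; see \cite[Chapter 2]{Z} and
\cite[Section 14]{Sato}.
\begin{itemize}
\item[(G1)] $G(1,\cdot)$ is a continuous, strictly positive probability
density, $G(t,x)=t^{-1/a}G(1,t^{-1/a}x)$, and
$G(s,\cdot)*G(t,\cdot)=G(s+t,\cdot)$.
\item[(G2)] Each of the two tails is either \emph{heavy}, meaning that
$G(1,x)\sim c|x|^{-1-a}$, or \emph{light}, meaning that
$\log G(1,x)\sim-c|x|^{a^*}$, for some $c>0$. Both are heavy if $|\delta|<2-a$,
exactly one is heavy if $|\delta|=2-a>0$, and both are light if $a=2$.
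\end{itemize}

Let $\br{x}:=1+|x|$, so that $\br{x+y}\le\br{x}\br{y}$. Set $q:=1+a$ if $a<2$.
If $a=2$, let $q\ge3$ be arbitrary. Define
\[
g(t,x):=\frac{t^{(q-1)/a}}{(t^{1/a}+|x|)^q}=t^{-1/a}\br{t^{-1/a}x}^{-q}.
\]
By (G1) and (G2), there are constants $K_0\ge1$ and $c>0$ such that
\begin{equation}\label{E:Gg}
G\le K_0\,g\ \text{ everywhere},\qquad
G(t,x)\ge c\,g(t,x)\ \text{ for $x$ in a half-line with a heavy tail}.
\end{equation}
Moreover,
\begin{equation}\label{E:g}
t^{-1/a}(t\wedge1)^{q/a}\br{x}^{-q}\le g(t,x)\le
t^{-1/a}(t\vee1)^{q/a}\br{x}^{-q}.
\end{equation}
For $\mu\in\calM_a(\R)$, let $J_0(t,\cdot):=G(t,\cdot)*\mu$ and
$J_*(t,\cdot):=g(t,\cdot)*|\mu|$. Then $J_0$ is continuous on
$\R_+^*\times\R$ by dominated convergence, and
\begin{equation}\label{E:J}
|J_0|\le K_0J_*,\qquad J_*(t,x)\le t^{-1/a}(t\vee1)^{q/a}J_*(1,x),\qquad
\sup_{x\in\R}J_*(1,x)<\infty.
\end{equation}

We work with the augmented filtration of the noise, and $\Norm{\cdot}_p$ is the
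norm of $L^p(\Omega)$. The Walsh integral \cite{W} is defined for adapted,
jointly measurable fields $X$ with $\E\iint X^2<\infty$ (see also
\cite[Section 3]{CDheat}). It is centered, and it is an isometry into
$L^2(\Omega)$. For $p\ge2$, the inequalities of Burkholder--Davis--Gundy and
Minkowski give
\begin{equation}\label{E:BDG}
\Norm{\iint X(s,y)\,W(\ud s,\ud y)}_p^2\le
z_p^2\iint\ud s\,\ud y\,\Norm{X(s,y)}_p^2,
\end{equation}
where $z_2=1$ and $z_p\le2\sqrt p$ \cite{CaKr}. An adapted, $L^2$-continuous
field has an adapted, jointly measurable version, which we always choose. Write
\[
I[Z](t,x):=\iint_{[0,t]\times\R}G(t-s,x-y)Z(s,y)\,W(\ud s,\ud y).
\]

\begin{definition}[\cite{CD}]\label{D:Sol}
A \emph{random field solution} of \eqref{E:SPDE} is an adapted, jointly
measurable field $u$ on $\R_+^*\times\R$ such that
$G^2\star\Norm{\rho(u)}_2^2$ is finite everywhere, $I[\rho(u)]$ is
$L^2$-continuous, and $u(t,x)=J_0(t,x)+I[\rho(u)](t,x)$ a.s.\ for each $(t,x)$.
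\end{definition}

Since $\rho$ is Lipschitz, there are $L_\rho>0$ and $\Vip\ge0$ such that
\begin{equation}\label{E:rhoU}
\rho(x)^2\le L_\rho^2(\Vip^2+x^2),\qquad x\in\R.
\end{equation}
For lower bounds we shall assume that, for some $l_\rho>0$ and $\vip\ge0$,
\begin{equation}\label{E:rhoL}
\rho(x)^2\ge l_\rho^2(\vip^2+x^2),\qquad x\in\R.
\end{equation}
Put $b_2:=1$, $b_p:=2$ for $p>2$, and $M_p:=\sqrt{b_p}\,z_pL_\rho$. In
particular, $M_2=L_\rho$.

For $\lambda>0$, define
\[
\calL_0:=\lambda^2G^2,\qquad \calL_{n+1}:=\calL_n\star\calL_0,\qquad
\calK_\lambda:=\sum_{n\ge0}\calL_n .
\]
By scaling, $\int_\R G^2(s,y)\,\ud y=\kappa s^{-1/a}$, and Plancherel's theorem
gives the value of $\kappa$. We use it to define the critical rate
$\Theta(\lambda)$:
\[
\kappa=\frac{\Gamma(1+1/a)}{\pi\,(2\cos(\pi\delta/2))^{1/a}},\qquad
\Theta(\lambda):=\left(\lambda^2\kappa\,\Gamma(1/a^*)\right)^{a^*}.
\]
Then, for all $\theta>0$,
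\begin{equation}\label{E:Lap}
\int_0^\infty\ud s\int_\R\ud y\;e^{-\theta s}\calL_0(s,y)
=\left(\Theta(\lambda)/\theta\right)^{1/a^*}.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to
line.

\section{Main results}\label{S:Main}

Throughout, $1<a\le2$, $|\delta|\le2-a$, $\mu\in\calM_a(\R)$, and $\rho$ is a
Lipschitz function that satisfies \eqref{E:rhoU}. The exponent $p\ge2$ is any
real number.

\subsection{Existence, uniqueness and moments}

For $\tau\ge t>0$, $x,y\in\R$ and $v\ge0$, put $h_v:=v^2+J_0^2$ and
\[
\calI(t,x,\tau,y;v,\lambda):=\lambda^2\int_0^t\ud s\int_\R\ud z\,
(h_v+\calK_\lambda\star h_v)(s,z)\,G(t-s,x-z)\,G(\tau-s,y-z).
\]

\begin{theorem}[Existence, uniqueness and moments]\label{T:Ex}
Equation \eqref{E:SPDE} has a random field solution $u$, with the following
properties.\\
(1) Every random field solution is a version of $u$.\\
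(2) The field $u$ is $L^p(\Omega)$-continuous on $\R_+^*\times\R$.\\
(3) We have
\begin{gather}
\Norm{u}_p^2\le b_pJ_0^2+\calK_{M_p}\star\left(\Vip^2+b_pJ_0^2\right),
\label{E:MomU}\\
\E[u(t,x)u(\tau,y)]\le J_0(t,x)J_0(\tau,y)+\calI(t,x,\tau,y;\Vip,L_\rho).
\label{E:TwoU}
\end{gather}
(4) Under \eqref{E:rhoL},
\begin{gather}
\Norm{u}_2^2\ge J_0^2+\calK_{l_\rho}\star\left(\vip^2+J_0^2\right),
\label{E:MomL}\\
\E[u(t,x)u(\tau,y)]\ge J_0(t,x)J_0(\tau,y)+\calI(t,x,\tau,y;\vip,l_\rho).
\label{E:TwoL}
\end{gather}
(5) If \eqref{E:rhoL} is an equality for all $x$, then \eqref{E:MomL} and
\eqref{E:TwoL} are equalities.
\end{theorem}

\subsection{Two deterministic estimates}

\begin{proposition}[Upper bound]\label{P:Up}
Let $\theta>\Theta(\lambda)$. Put $r:=(\Theta(\lambda)/\theta)^{1/a^*}<1$ and
$B_n:=K_0^2(n+1)^{2q+1}r^n$. For all $n\ge0$, $t>0$, $x\in\R$ and $v\ge0$,
\begin{align}
\calL_n(t,x)&\le\lambda^2B_n\,e^{\theta t}g^2(t,x),\label{E:Ln}\\
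\left(\calL_n\star(v^2+J_0^2)\right)(t,x)&\le
B_{n+1}\,e^{\theta t}\left(v^2+J_*^2(t,x)\right).\label{E:LnJ}
\end{align}
\end{proposition}

\begin{proposition}[Lower bound]\label{P:Low}
Let $0<\theta<\Theta(\lambda)$ and $k\ge0$. Let $f\ge0$ be a Borel function on
$\R_+^*\times\R$ with $f\ge\calL_0\star f$. Suppose that $\br{x}^kf(t,x)$ is
bounded away from zero on $[1,T]\times\R$ for each $T>1$. Then there is $c>0$
such that
\[
f(t,x)\ge c\,e^{\theta t}\br{x}^{-k}\qquad\text{for all $t\ge1$ and $x\in\R$.}
\]
\end{proposition}

These are proved in Sections \ref{S:Ex} and \ref{SS:Low}, respectively.

\subsection{Weak intermittency and growth indices}

\begin{theorem}[Weak intermittency]\label{T:Int}
(1) We have
\[
\sup_{x\in\R}\overline m_p(x)\le\frac p2\,\Theta(M_p)\le
\frac12\left(8L_\rho^2\,\kappa\,\Gamma(1/a^*)\right)^{a^*}p^{2+1/(a-1)}.
\]
(2) Assume \eqref{E:rhoL}, $|\delta|<2-a$ and $\mu\ge0$. If $\mu\ne0$ or
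$\vip\ne0$, then
\[
\inf_{x\in\R}\underline m_p(x)\ge\frac p2\,\Theta(l_\rho)>0.
\]
\end{theorem}

\begin{theorem}[Growth indices]\label{T:Gr}
(1) Assume that $\Vip=0$ and that, for some $C,\beta>0$,
\begin{equation}\label{E:Decay}
(G(t,\cdot)*|\mu|)(x)\le C\,t^C\br{x}^{-\beta},\qquad t\ge1,\ x\in\R.
\end{equation}
Then
\[
\overline e(p)\le\frac{\Theta(M_p)}{2\beta}.
\]
If $\int_\R|\mu|(\ud y)\br{y}^\eta<\infty$ for some $\eta>0$, then
\eqref{E:Decay} holds with $\beta=\min(\eta,1+a)$.\\
(2) Assume \eqref{E:rhoL}, $|\delta|<2-a$, $\mu\ge0$ and $\mu\ne0$. Then
\[
\underline e(p)\ge\frac{\Theta(l_\rho)}{2(1+a)}>0,\qquad
\underline\lambda(p)=\overline\lambda(p)=+\infty.
\]
If, in addition, $\vip\ne0$ or $\inf J_0>0$, then
$\underline e(p)=\overline e(p)=+\infty$. The condition $\inf J_0>0$ holds when
$\mu$ has a density bounded away from zero.
\end{theorem}

\begin{remark}[Constants]
Our bounds imply those stated in \cite{CD}. The upper bounds there have a
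constant at least as large as $M_p$ in place of $M_p$, and
$\sup_xG(1,x)\ge\kappa$ in place of $\kappa$. They also have $16$ in place of
$8$, and $\beta$ in place of $2\beta$. The lower bounds there on
$\underline m_p$ and $\underline e(p)$ are $\frac p2\Upsilon^{a^*/2}$ and
$\frac12\Upsilon^{a^*/2}$, where
\[
\Upsilon^{1/2}=\frac{l_\rho^2\,\Gamma(1/a^*)}{2\sqrt2}
\int_\R\frac{\widetilde C^2\,\ud x}{(1+x^2)^{1+a}},\qquad
\widetilde C:=\inf_{x\in\R}\,(1+x^2)^{(1+a)/2}G(1,x).
\]
The integral is at most $\kappa$, and $a^*\ge2$. Hence
$\Theta(l_\rho)\ge8\Upsilon^{a^*/2}\ge(1+a)\Upsilon^{a^*/2}$.
\end{remark}

\begin{remark}[Hypotheses]\label{R:Hyp}
In \cite[Theorem 3.6(1)]{CD}, the condition $\Vip=0$ is not written, and
\eqref{E:Decay} is written for $|J_0|$, which makes no difference if $\mu\ge0$.
The proof given there drops the term in $\Vip$ and uses an estimate derived for
nonnegative measures. Without our two adjustments the statement is false.
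Indeed, let $|\delta|<2-a$.

If $\rho(x)=\sqrt{1+x^2}$ and $\mu$ is a Dirac mass, then
$\overline e(p)=\infty$ by part (2).

Next, let $\rho(x)=x$ and let $\mu\ne0$ have a real density with Fourier
transform in $C_c^\infty(\R\setminus\{0\})$. Then
$|J_0(t,x)|\le C_\beta\br{x}^{-\beta}$ for every $\beta$, which would give
$\overline e(2)=0$. But $J_0^2\ge c$ on some rectangle in $]0,1/2[\,\times\R$.
By \eqref{E:Gg} and \eqref{E:g},
$\Norm{u}_2^2\ge G^2\star J_0^2\ge c_T\br{x}^{-2q}$ on $[1,T]\times\R$, and
Proposition \ref{P:Low} gives $\underline e(2)>0$.
\end{remark}

\begin{remark}[Sharpness]
Let $\rho(x)=\lambda x$ with $\lambda\neq0$, let $|\delta|<2-a$, and let
$\mu\ne0$ be nonnegative with $\int_\R\mu(\ud y)\br{y}^{1+a}<\infty$. Then
$M_2=l_\rho=|\lambda|$, and the two theorems give
\[
\underline m_2(x)=\overline m_2(x)=\Theta(|\lambda|),\qquad
\underline e(2)=\overline e(2)=\frac{\Theta(|\lambda|)}{2(1+a)}.
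\]
For $p=2$ and $|\delta|<2-a$, this answers the question in
\cite[Remark 3.7]{CD}. We do not decide whether
$\underline e(p)=\overline e(p)$ for $p>2$.
\end{remark}

\section{Proof of Theorem \ref{T:Ex}}\label{S:Ex}

We first prove the upper bound on $\calL_n$, and then two lemmas that prepare
the Picard iteration.

\begin{proof}[Proof of Proposition \ref{P:Up}]
The number $\calL_n(t,x)$ is the integral of $\prod_{i=0}^n\calL_0(s_i,y_i)$
over all decompositions $(t,x)=\sum_{i=0}^n(s_i,y_i)$ with $s_i>0$. Any $n$ of
the $n+1$ steps can serve as the variables of integration. The function
$(s,y)\mapsto s^{1/a}+|y|$ is subadditive, so every decomposition has an index
$i$ with
\[
s_i^{1/a}+|y_i|\ge\frac{t^{1/a}+|x|}{n+1}.
\]
For this index, \eqref{E:Gg} and $s_i\le t$ give
\[
\calL_0(s_i,y_i)\le\lambda^2K_0^2(n+1)^{2q}g^2(t,x).
\]
The other steps satisfy $1\le e^{\theta t}\prod_{j\ne i}e^{-\theta s_j}$. By
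\eqref{E:Lap}, the integral of $\prod_{j\ne i}\calL_0(s_j,y_j)$ over them is
therefore at most $e^{\theta t}r^n$. Summing over the $n+1$ values of $i$ proves
\eqref{E:Ln}.

In the same way, $(\calL_n\star1)(t,x)\le e^{\theta t}r^{n+1}\le
B_{n+1}e^{\theta t}$. Since $\calL_n\star G^2=\lambda^{-2}\calL_{n+1}$,
Minkowski's integral inequality and \eqref{E:Ln} give
\[
(\calL_n\star J_0^2)^{1/2}(t,x)\le
\int_\R|\mu|(\ud z)\,(\calL_n\star G^2)^{1/2}(t,x-z)\le
B_{n+1}^{1/2}\,e^{\theta t/2}J_*(t,x).
\]
This proves \eqref{E:LnJ}.
\end{proof}

\begin{lemma}\label{L:Gron}
Let $f,h\ge0$ be Borel functions on $\R_+^*\times\R$, with $G^2\star f$ finite
everywhere. If $f\le h+\calL_0\star f$, then $f\le h+\calK_\lambda\star h$. The
same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Iteration gives $f\le h+\sum_{j<n}\calL_j\star h+\calL_n\star f$, or the
reverse inequality. So it suffices to show that $(\calL_n\star f)(t,x)\to0$ for
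fixed $(t,x)$. We claim that, for some $T>0$,
\begin{equation}\label{E:Rem}
\calL_n(s,y)\le o(1)\left[G^2(s,y)+G^2(s+T,y)\right]\quad\text{as $n\to\infty$,}
\end{equation}
uniformly in $s\in\;]0,t]$ and $y\in\R$. The claim implies that
\[
(\calL_n\star f)(t,x)\le
o(1)\left[(G^2\star f)(t,x)+(G^2\star f)(t+T,x)\right]\to0.
\]

For $y$ in a half-line with a heavy tail, \eqref{E:Rem} follows from
\eqref{E:Ln} and \eqref{E:Gg}. This completes the proof unless $|\delta|=2-a$.

For a light tail we use a cruder bound, derived as in
\cite[Proposition 4.3]{CD}. Since $G^2(s,y)\le K_0s^{-1/a}G(s,y)$, the
semigroup property, the Beta integral and scaling give
\[
\calL_n(s,y)\le
\frac{\left(\lambda^2K_0\Gamma(1/a^*)\right)^{n+1}}{\Gamma((n+1)/a^*)}\;
s^{(n+1)/a^*-1-1/a}\;G(1,s^{-1/a}y).
\]
The factor in front of $G$ tends to $0$ uniformly in $s\in\;]0,t]$. On a
half-line with a light tail,
$ce^{-C|y|^{a^*}}\le G(1,y)\le Ce^{-c|y|^{a^*}}$. Choose $T$ such that
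$2CT^{-a^*/a}\le c\,t^{-a^*/a}$. By scaling,
$G(1,s^{-1/a}y)\le C'G^2(s+T,y)$ on this half-line for all $s\in\;]0,t]$, and
\eqref{E:Rem} follows.
\end{proof}

\begin{lemma}\label{L:Cont}
Put $H:=1+J_*$. Then $G^2\star H^2$ is finite everywhere. If $Z$ is adapted and
jointly measurable, and $\Norm{Z(s,y)}_p\le Ce^{Cs}H(s,y)$ for all $(s,y)$,
then $I[Z]$ is $L^p$-continuous on $\R_+^*\times\R$.
\end{lemma}

\begin{proof}
Fix $(t,x)$, and let $|t'-t|<t/4$ and $|x'-x|<1$. By \eqref{E:BDG}, it suffices
to show that the function $(s,y)\mapsto G(t'-s,x'-y)$ belongs to
$L^2(]0,2t[\,\times\R,\,H^2\ud s\,\ud y)$ and depends continuously on $(t',x')$
in this space.

On $\{s\ge t/2\}$, the weight $H$ is bounded by \eqref{E:J}. Both assertions
hold there because $G\,1_{]0,2t]\times\R}\in L^2(\R^2)$ and translations are
continuous in $L^2(\R^2)$.

On $\{s<t/2\}$, the function $G(t'-s,x'-y)$ is continuous in $(t',x')$, and its
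square is at most $C\br{y}^{-q}$ by \eqref{E:g}. By dominated convergence, we
only need $\br{y}^{-q}H^2$ to be integrable on this set. By \eqref{E:J}, we have
$H\le Cs^{-1/a}$ there, and
\[
\int_\R\ud y\,\br{y}^{-q}J_*(s,y)=\int_\R\ud w\;g(s,w)J_*(1,-w)\le C.
\]
So the integral of $\br{y}^{-q}H^2$ is at most
$C\int_0^{t/2}s^{-1/a}\ud s<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ex}]
Let $L>0$ be a Lipschitz constant for $\rho$, large enough that
$\rho(x)^2\le L^2(1+x^2)$.

\smallskip
\emph{Existence and continuity.} Define $u_0:=J_0$ and
$u_{n+1}:=J_0+I[\rho(u_n)]$. Take $\lambda=z_pL$ and $\theta>\Theta(\lambda)$.
By induction, \eqref{E:BDG} and \eqref{E:LnJ},
\[
\Norm{u_{n+1}-u_n}_p^2\le\calL_n\star(1+J_0^2)\le B_{n+1}\,e^{\theta t}H^2.
\]
At each stage, the bounds already obtained show that Lemma \ref{L:Cont} applies
to $\rho(u_n)$, so $u_{n+1}$ is well defined, adapted and $L^p$-continuous.
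Since $\sum_nB_n^{1/2}<\infty$, the iterates converge to an adapted field $u$,
which does not depend on $p$, and
\[
\Norm{u-u_n}_p\le e^{\theta t/2}H\sum_{j>n}B_j^{1/2}.
\]
The convergence is locally uniform, so $u$ is $L^p$-continuous. As
$G^2\star H^2<\infty$, the same bound shows that
$G^2\star(1+\Norm{u}_p^2)<\infty$ and that $I[\rho(u_n)]\to I[\rho(u)]$ in
$L^p$ at every point. Thus $u$ is a random field solution, and (2) holds.

\smallskip
\emph{Uniqueness.} Let $\tilde u$ be another solution, and put
$f:=\Norm{\rho(u)-\rho(\tilde u)}_2^2$. By the isometry and Definition
\ref{D:Sol}, $\Norm{u-\tilde u}_2^2=G^2\star f<\infty$. Hence
$f\le L^2G^2\star f$. Lemma \ref{L:Gron} with $h=0$ gives $f=0$, which proves
(1).

\smallskip
\emph{Moments.} We have $\Norm{u}_p^2\le b_pJ_0^2+b_p\Norm{I[\rho(u)]}_p^2$, by
orthogonality if $p=2$ and by the triangle inequality if $p>2$. Put
$f:=\Vip^2+\Norm{u}_p^2$. Then
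$\Norm{\rho(u)}_p^2=\Norm{\rho(u)^2}_{p/2}\le L_\rho^2f$, so \eqref{E:BDG} gives
\[
f\le\Vip^2+b_pJ_0^2+M_p^2\,G^2\star f.
\]
Under \eqref{E:rhoL}, the isometry shows that
$\underline f:=\vip^2+\Norm{u}_2^2$ satisfies
\begin{equation}\label{E:Super}
\underline f\ge\vip^2+J_0^2+l_\rho^2\,G^2\star\underline f.
\end{equation}
Lemma \ref{L:Gron} now yields \eqref{E:MomU} and \eqref{E:MomL}. Inserting these
bounds, with \eqref{E:rhoU} and \eqref{E:rhoL}, into the identity
\[
\E[u(t,x)u(\tau,y)]=J_0(t,x)J_0(\tau,y)+\int_0^t\!\ud s\int_\R\!\ud z\,
\Norm{\rho(u(s,z))}_2^2G(t-s,x-z)G(\tau-s,y-z)
\]
gives \eqref{E:TwoU} and \eqref{E:TwoL}. In case (5), we may take
$(L_\rho,\Vip)=(l_\rho,\vip)$, and the upper and lower bounds agree.
\end{proof}

\section{Proofs of Theorems \ref{T:Int} and \ref{T:Gr}}\label{S:Long}

\subsection{Upper bounds}

Sum \eqref{E:LnJ} over $n$, insert the result into \eqref{E:MomU}, and use
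\eqref{E:J}. For every $\theta>\Theta(M_p)$, we obtain
\begin{equation}\label{E:Master}
\Norm{u(t,x)}_p^2\le Ce^{\theta t}\left(\Vip^2+J_*^2(1,x)\right),
\qquad t\ge1,\ x\in\R.
\end{equation}
The power of $t$ in \eqref{E:J} has been absorbed by applying \eqref{E:LnJ}
with a slightly smaller $\theta$.

\begin{proof}[Proof of Theorem \ref{T:Int} (1)]
The first inequality follows from \eqref{E:Master}, since $J_*(1,\cdot)$ is
bounded. The second follows from $M_p^2\le8pL_\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Gr} (1)]
If $\mu=0$, then $u=0$, so let $\mu\ne0$. We may assume that $\beta\le q$. For
$a=2$ this is a matter of choosing $q$, and for $a<2$ it is forced by
\eqref{E:Decay}, because one tail of $G$ is heavy.

From $\br{x-y}\le\br{x}\br{y}$ we get
$\br{\cdot}^{-q}\le C\,\br{\cdot}^{-q}*G(1,\cdot)$. Convolve this with $|\mu|$
and apply \eqref{E:Decay} at $t=1$:
\[
J_*(1,x)\le C\int_\R\ud y\,\br{y}^{-q}\br{x-y}^{-\beta}\le C\br{x}^{-\beta}.
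\]
For the last step, note that the larger of $\br{y}$ and $\br{x-y}$ is at least
$\br{x}/2$. As $\beta\le q$, the integrand is therefore at most
$2^\beta\br{x}^{-\beta}(\br{y}^{-q}+\br{x-y}^{-q})$. Now \eqref{E:Master} gives
\[
\sup_{|x|\ge e^{\alpha t}}\Norm{u(t,x)}_p^2\le Ce^{(\theta-2\alpha\beta)t},
\qquad t\ge1.
\]
Letting $\theta\downarrow\Theta(M_p)$ proves the bound on $\overline e(p)$.

Finally, if $\beta=\min(\eta,1+a)$, then
$\br{x-y}^{-q}\le\br{x-y}^{-\beta}\le\br{x}^{-\beta}\br{y}^\eta$. Under the
moment condition on $\mu$, this gives $J_*(1,x)\le C\br{x}^{-\beta}$, and
\eqref{E:Decay} follows from \eqref{E:Gg} and \eqref{E:J}.
\end{proof}

\subsection{Lower bounds}\label{SS:Low}

\begin{proof}[Proof of Proposition \ref{P:Low}]
The integral in \eqref{E:Lap} exceeds $1$. By monotone convergence, there is
$\epsilon\in\;]0,1[$ such that
\[
\int_\epsilon^{1/\epsilon}\ud s\int_\R\ud y\;
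e^{-\theta s}\br{\epsilon y}^{-k}\calL_0(s,y)\ge1.
\]
Let $w(t,x):=c\,e^{\theta t}\br{\epsilon x}^{-k}$. Since
$\br{\epsilon x}\ge\epsilon\br{x}$, we can choose $c>0$ so small that $f\ge w$
on $[1,1+1/\epsilon]\times\R$. Suppose that $f\ge w$ on $[1,T]\times\R$ for some
$T\ge1+1/\epsilon$, and let $t\in[T,T+\epsilon]$. For
$s\in[\epsilon,1/\epsilon]$ we have $t-s\in[1,T]$, and so
\[
f(t-s,x-y)\ge w(t-s,x-y)\ge w(t,x)\,e^{-\theta s}\br{\epsilon y}^{-k}.
\]
Integrating against $\calL_0(s,y)$ gives
$f(t,x)\ge(\calL_0\star f)(t,x)\ge w(t,x)$. By induction, $f\ge w$ for all
$t\ge1$. Since $\br{\epsilon x}\le\br{x}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Int} (2) and \ref{T:Gr} (2)]
Let $0<\theta<\Theta(l_\rho)$. We apply Proposition \ref{P:Low}, with
$\lambda=l_\rho$, to the function $\underline f=\vip^2+\Norm{u}_2^2$ of
\eqref{E:Super}. Recall that $\Norm{u}_p\ge\Norm{u}_2$.

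If $\vip\ne0$ or $\inf J_0>0$, we may take $k=0$. Then
\[
\inf_{x\in\R}\Norm{u(t,x)}_p^2\ge c\,e^{\theta t}-\vip^2,\qquad t\ge1.
\]
Hence $\underline m_p(x)\ge p\theta/2$ for all $x$, and
$\underline e(p)=\overline e(p)=+\infty$. If $\mu$ has a density bounded away
from zero, then $\inf J_0>0$ because $G(t,\cdot)$ is a probability density.

It remains to treat $\vip=0$ and $\mu\ne0$. Both tails of $G$ are heavy and
$q=1+a$. So \eqref{E:Gg} and \eqref{E:g} give, for $1\le t\le T$,
\[
J_0(t,x)\ge c_T\int_\R\mu(\ud y)\,\br{x-y}^{-q}\ge
c_T\,\br{x}^{-q}\int_\R\mu(\ud y)\,\br{y}^{-q}.
\]
The last integral is positive, so we may take $k=2(1+a)$. Then
\[
\Norm{u(t,x)}_p^2\ge c\,e^{\theta t}\br{x}^{-2(1+a)},\qquad t\ge1,\ x\in\R.
\]
Fixing $x$ gives $\underline m_p(x)\ge p\theta/2$, and taking $x=e^{\alpha t}$
gives $\underline e(p)\ge\theta/(2(1+a))$.

In both cases, let $\theta\uparrow\Theta(l_\rho)$. Finally, for all
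$\alpha,\alpha'>0$ we have $e^{\alpha t}\ge\alpha't$ when $t$ is large.
Therefore $\underline e(p)>0$ implies
$\underline\lambda(p)=\overline\lambda(p)=+\infty$.
\end{proof}

\end{document}
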